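\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\hep}{\hat\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\newcommand{\pstep}[1]{\par\noindent\emph{Proof of Step #1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The Aviles--Giga ground state energy of a closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed Riemannian surface $M$, the functional
$I_\ep(u)=\frac12\int_M\ep^{-1}(1-|\na u|^2)^2+\ep|\na^2u|^2$
models a pattern of equally spaced stripes. Curvature focuses the normals of the stripes and can force walls to appear. We determine which surfaces escape this frustration and the order of its cost on the others.

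As $\ep\to0$ the minimal energy is comparable to the mean excess
$$\min_{p,q\in M}\int_M\big(d(p,x)+d(x,q)-d(p,q)\big)\,dx,$$
with constants that are uniform under bounds on the geometry. In particular it tends to zero exactly when the cut locus of some point is a single point, and it is then of order $\ep\log(1/\ep)$. The proof extends the Jabin--Otto--Perthame description of zero-energy states to arbitrary surfaces and gives a stability estimate that is linear in the energy. On hyperbolic surfaces the minimal energy is comparable to the absolute value of the Euler characteristic, with absolute constants.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian surface. We study the functional
\begin{equation}\label{AG}
I_\ep(u)=\frac12\int_M\ep^{-1}\big(1-|\na u|^2\big)^2+\ep|\na^2u|^2
\end{equation}
and its ground state energy $m_\ep(M)=\inf\{I_\ep(u):u\in W^{2,2}(M)\}$. The level sets of $u$ represent the layers of a smectic or of a striped film. The first term asks them to be equally spaced and the second resists their bending.

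In the plane the functional is due to Aviles and Giga \cite{AG}. As $\ep\to0$ the gradient is forced to have unit length, and energy is spent on walls, the curves across which it jumps. Jin and Kohn \cite{JK} estimated the cost of a wall by means of vector fields, now called entropies, whose divergence is controlled by the energy density. Compactness was proved by Ambrosio, De Lellis and Mantegazza \cite{ADM} and by DeSimone, Kohn, M\"uller and Otto \cite{DKMO}. Jabin and Perthame \cite{JP} combined the entropies into a kinetic equation. Recovery sequences for $BV$ gradients were built in \cite{CD,Po}.

Jabin, Otto and Perthame \cite{JOP} showed that planar limits of vanishing energy have Lipschitz gradient away from isolated vortices. They deduced that, under the usual boundary conditions, a smooth bounded simply connected domain carries such a state only if it is a disc. Lorent \cite{Lo} made this quantitative for convex domains, with the power $1/512$ of the energy. Lamy and Marconi \cite{LM} obtained, in the limit $\ep\to0$, a sharp estimate for the normal of a $C^{1,1}$ boundary. They also bounded the fourth power of the $L^4$ distance to a vortex by the power $2/3$ of the energy. Unoriented fields are treated in \cite{GMPS}.

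On a closed surface there is no boundary, and any frustration comes from the metric. Santangelo, Vitelli, Kamien and Nelson \cite{SVKN,KNSV} observed that equally spaced layers always exist locally, but that their normals are geodesics, which curvature focuses into caustics. They constructed patterns on particular substrates and left open a quantitative description of the ground state. For the model \eqref{AG}, which keeps the intrinsic terms and excludes dislocations and half-integer defects, the problem is this. Which closed surfaces have $m_\ep(M)\to0$, and how large is $m_\ep(M)$ on the others? We know of no earlier rigorous result on it.

The answer involves only the distance function. Write $d_p=d(p,\cdot)$ and
$$
f_{p,q}=d_p+d_q-d(p,q)\ge0,\qquad \EE(M)=\min_{p,q\in M}\int_Mf_{p,q}.
$$
With a maximum in place of the integral this is the excess of Grove and Petersen \cite{GP}, so we call $\EE(M)$ the \emph{mean excess}. For $\Lambda\ge1$ let $\MM(\Lambda)$ be the class of smooth closed connected surfaces, orientable or not, with
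$$
\operatorname{diam}M\le\Lambda,\qquad \operatorname{inj}M\ge\Lambda^{-1},\qquad|\na^jK|\le\Lambda\quad(0\le j\le4),
$$
where $K$ is the Gauss curvature. Every smooth closed connected surface lies in one of these classes. Throughout, $0<\ep\le\frac12$ and $\hep=\ep\log(1/\ep)$.

\begin{theorem}\label{T1}
There is a constant $C=C(\Lambda)$ such that every $M\in\MM(\Lambda)$ satisfies
\begin{alignat*}{2}
C^{-1}\EE(M)&\le m_\ep(M)\le C\EE(M)&\qquad&\text{if }\ \hep\le\EE(M)^{3/2},\\
C^{-1}\hep&\le m_\ep(M)\le C\hep&&\text{if }\ \EE(M)\le\hep.
\end{alignat*}
\end{theorem}

For each fixed surface, one of the two cases applies for all small $\ep$.

\begin{corollary}\label{C1}
For a smooth closed connected surface $M$ the following are equivalent.
\begin{enumerate}
\item $\liminf_{\ep\to0}m_\ep(M)=0$.
\item $m_\ep(M)$ is of order $\ep\log(1/\ep)$ as $\ep\to0$.
\item The cut locus of some point $p\in M$ is a single point.
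\end{enumerate}
In this case $M$ is diffeomorphic to the sphere. The uniform limits of sequences with $\ep_k\to0$ and $I_{\ep_k}(u_k)\to0$ are exactly the functions $d_p+\mathrm{const}$ with $p$ as in (3).
\end{corollary}

The poles of a sphere of revolution satisfy (3). On a triaxial ellipsoid the points satisfying (3) are the four umbilics \cite{IK}, so the defects of a zero-energy pattern sit at two opposite umbilics. A sphere with three long thin fingers has $\EE>0$. Since $\EE$ is continuous in the metric, it takes all small positive values along a path from this metric to the round one. Hence the first power of $\EE$ in Theorem \ref{T1} cannot be replaced by any other.

In constant negative curvature no bound on the diameter or the injectivity radius is needed.

\begin{theorem}\label{T2}
There are absolute constants $C,\ep_0>0$ such that every closed connected surface with $K\equiv-1$ satisfies
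$$C^{-1}|\chi(M)|\le m_\ep(M)\le C|\chi(M)|\qquad\text{for all }\ep\le\ep_0.$$
\end{theorem}

Our lower bounds use compactness, so their constants are not explicit. In the intermediate range $\hep<\EE(M)<\hep^{2/3}$ we do not obtain matching bounds.

\smallskip\noindent\textbf{Plan of paper.} Section \ref{S2} outlines the argument. Sections \ref{S3} and \ref{S4} prove Theorems \ref{T4} and \ref{T3}, stated below. Section \ref{S5} contains the upper bound and the proofs of Theorem \ref{T1} and Corollary \ref{C1}. Theorem \ref{T2} is proved in Section \ref{S6}.

\subsection{Background}

The lower bounds in Theorem \ref{T1} come from an estimate that holds for every function and every $\ep$.

\begin{theorem}\label{T3}
Let $M\in\MM(\Lambda)$, $u\in W^{2,2}(M)$ and $\beta=I_\ep(u)$. Let $p$ be a minimum point and $q$ a maximum point of $u$. Then, with $C=C(\Lambda)$,
\begin{gather}
\hep\le C\beta,\label{a}\\
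\int_{\{d_p\le d_q\}}|\na u-\na d_p|^2+\int_{\{d_q\le d_p\}}|\na u+\na d_q|^2\le C\beta,\label{b}\\
\int_Mf_{p,q}\le C\beta+C(\hep\beta)^{2/5}.\label{c}
\end{gather}
\end{theorem}

Its starting point is the curved form of the theorem of \cite{JOP}. Call an open disc $D$ in a surface \emph{convex} if any two of its points are joined by exactly one geodesic in $D$, and this geodesic is minimising and free of conjugate points. Small metric balls are convex, and so is the Euclidean plane.

\begin{theorem}\label{T4}
Let $\Sigma$ be a connected surface with metrics $g_k\to g$ in $C^5_{loc}$. Let $\ep_k\to0$, and suppose that the energy $I_{\ep_k}(u_k)$, computed with $g_k$, tends to zero on every compact set. After adding constants and passing to a subsequence, $u_k\to u$ locally uniformly and in $W^{1,2}_{loc}$. There is a closed discrete set $S\subset\Sigma$ such that:
\begin{enumerate}
\item on $\Sigma\setminus S$ the function $u$ is locally $C^{1,1}$, $|\na u|=1$, and the integral curves of $\na u$ are geodesics;
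\item if $z\in S$ and $D\ni z$ is a convex disc, then $u=u(z)+d_z$ on $D$ or $u=u(z)-d_z$ on $D$.
\end{enumerate}
\end{theorem}

We call such a limit $u$ a \emph{zero-energy state}. The proof of Theorem \ref{T4} adapts the entropies and the compactness argument of \cite{DKMO}, the kinetic equation of \cite{JP} and the ordering principle of \cite{JOP}. Locating a point near which $u$ resembles a cone, and then integrating along rays, is also how the planar argument of \cite{Lo} ends. The main new ingredients are the two weighted identities of Section \ref{S4}, which give the linear rate, and the estimate of the wall energy by the excess in Section \ref{S5}.

We use the Cheeger--Gromov compactness theorem in the following form (see \cite{Pe}). Every sequence in $\MM(\Lambda)$ has a subsequence whose metrics, pulled back to one fixed surface, converge in $C^5$ to a Riemannian metric.

\section{Sketch of the proof}\label{S2}

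\subsection{Sketch of the proof of Theorem \ref{T3}}
Entropies written in a moving frame acquire a connection term. In the limit of zero energy this term turns the planar kinetic equation into invariance under the geodesic flow. The invariance forces a conical singularity at a minimum point of $u$. By rescaling, a function of energy $\beta$ is then close to $u(p)+d_p$ at all scales $r=d_p\gg\beta$.

Let $\psi$ be the angle between $\na u$ and $\na d_p$. An entropy that vanishes to second order at $\psi=0$ gives, roughly,
$$\int\frac{\psi^2}{r}\le C\beta+C\int\frac{\psi^4}{r}.$$
We have no pointwise control of $\psi$, so the last term is not obviously smaller than the first. To handle it we multiply a second entropy by the small quantity $(u-u(p)-r)/r$. The gradient of this factor produces $\psi^4/r$ with a good sign, and the last term can be absorbed.

Up to the error in $|\na u|=1$, the radial derivative of $u-d_p$ is $\cos\psi-1\approx-\psi^2/2$. So the bound on $\int\psi^2/r$ controls $u-u(p)-d_p$ in $L^1$, linearly in $\beta$. Adding the same estimate at $q$ controls $f_{p,q}$.

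\subsection{Sketch of the proof of the upper bound}
When the excess is small, the cut locus of $p$ lies near $q$. There $d_p$ is a minimum of smooth solutions of the eikonal equation. We replace the minimum by the logarithm of an integral of exponentials, as in the Hopf--Cole formula. This gives each wall a width suited to its strength. A divergence identity bounds the resulting energy by $\int|\na f_{p,q}|^2/d_q$, up to small errors. Since $|\na f_{p,q}|^2$ is twice the derivative of $f_{p,q}$ along the rays from $q$, this is at most $C\int f_{p,q}$.

\section{Proof of Theorem \ref{T4}}\label{S3}

Let $e_\ep$ be the energy density of $u$, including the factor $\frac12$. Put $\rho=|\na u|$ and $\lambda=|1-\rho^2|$. Then
\begin{equation}\label{basic}
|\rho-1|\le\lambda,\qquad \lambda|\na^2u|\le e_\ep,\qquad\lambda^2\le2\ep e_\ep.
\end{equation}
Fix a measurable unit field $n$ with $\na u=\rho n$. Given a local orthonormal frame $(e_1,e_2)$, write
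$$n=\cos\psi\,e_1+\sin\psi\,e_2,\qquad n^\perp=-\sin\psi\,e_1+\cos\psi\,e_2,$$
and let $\omega(\xi)=\na_\xi e_1\cdot e_2$ be the connection form. Fix $\kappa\in C_c^\infty(\frac12,2)$ equal to $1$ near $1$. For a smooth $2\pi$-periodic function $G$ define the vector field
$$
\Phi_G=\kappa(\rho)\Big(G'(\psi)\,n-G(\psi)\,n^\perp-(\rho-1)(G+G'')(\psi)\,n^\perp\Big).
$$
It is bounded, and $\Phi_G=G'n-Gn^\perp+O(\lambda)$.

\begin{lemma}\label{L1}
For $u\in W^{2,2}_{loc}$ we have, almost everywhere,
$$|\dv\Phi_G+\omega(\Phi_{G'})|\le C_G\,e_\ep,$$
where $C_G$ depends only on $G$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L1}]
Let $z\in\R^2$ be the components of $\na u$ in the frame. The components of $\Phi_G$ are $\Phi(z)$ for a map $\Phi\in C_c^\infty(\R^2;\R^2)$. We have
$$e_i(z)=\big(\na^2u(e_i,e_1),\na^2u(e_i,e_2)\big)-\omega(e_i)z^\perp,$$
together with $\dv e_1=\omega(e_2)$ and $\dv e_2=-\omega(e_1)$. The chain rule gives
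$$\dv\Phi_G=D\Phi(z):\na^2u-\omega(\partial_\psi\Phi-\Phi^\perp).$$
The operator $\Phi\mapsto\partial_\psi\Phi-\Phi^\perp$ differentiates the coefficients of $n$ and $n^\perp$, so it takes $\Phi_G$ to $\Phi_{G'}$. On the unit circle,
$$D\Phi=(G+G'')(n\otimes n^\perp-n^\perp\otimes n),$$
which is antisymmetric. Hence $|D\Phi(z):\na^2u|\le C_G\lambda|\na^2u|\le C_Ge_\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{basic}, $\lambda_k\to0$ in $L^2_{loc}$. So $\na u_k$ is bounded in $L^4_{loc}$, and we may assume that $u_k\to u$ locally uniformly. The rest is local. We work in a convex disc $D$, with $g_k$-orthonormal frames that converge in $C^1_{loc}$, and we identify unit vectors with their angles.

For smooth periodic $a$ put $G_a(\psi)=\int_0^\pi a(\psi-t)\sin t\,dt$. Then $G_a'=G_{a'}$, and when $\rho=1$,
\begin{equation}\label{half}
\Phi_{G_a}=\int_{\{\xi\in S^1:\ \xi\wedge n>0\}}a(\xi)\,\xi\,d\xi .
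\end{equation}

\step1 We show that $\na u_k\to\na u$ in $L^2_{loc}$ and $|\na u|=1$ a.e.
\pstep1 In coordinates, the fields $\sqrt{\det g_k}\,\Phi_G$ built from $u_k$ are locally bounded. By Lemma \ref{L1} their divergences are locally bounded in $L^1$. These divergences are therefore precompact in $W^{-1,s}_{loc}$ for $s<2$ and, by interpolation, in $W^{-1,2}_{loc}$.

Let $\nu=\nu_x$ be the Young measure of a subsequence of $\na u_k$. It is carried by $S^1$. Put $H_\xi=\{n\in S^1:\xi\wedge n>0\}$. The div--curl lemma \cite{Ta} and \eqref{half} give, for a.e.\ $x$ and all $a,b$,
$$
\iint a(\xi)b(\xi')\,\xi\wedge\xi'\,\big[\nu(H_\xi\cap H_{\xi'})-\nu(H_\xi)\nu(H_{\xi'})\big]\,d\xi\,d\xi'=0 .
$$
So the bracket vanishes for a.e.\ $(\xi,\xi')$. By continuity it vanishes whenever none of $\pm\xi,\pm\xi'$ is an atom of $\nu$. Taking $\xi'=\xi$ gives $\nu(H_\xi)\in\{0,1\}$ for all but countably many $\xi$. Two distinct points of the support would be separated by $H_\xi$ for an open set of $\xi$. Hence $\nu$ is a Dirac mass, and the $L^4$ bound gives the claim.

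\step2 Let $\Gamma$ be the closure, in the unit tangent bundle of $D$, of the set of pairs $(x,\na u(x))$ with $x$ a Lebesgue point of $\na u$. Let $(x,a),(y,b)\in\Gamma$ with $x\ne y$, and let $\gamma:[0,\ell]\to D$ be the geodesic from $x$ to $y$. We show that
\begin{equation}\label{order}
(\dot\gamma(0)\wedge a)\,(\dot\gamma(\ell)\wedge b)\ge0 .
\end{equation}
\pstep2 Let $F(x,\xi)$ be the indicator function of $\{\xi\wedge\na u(x)>0\}$. Passing to the limit in Lemma \ref{L1} and using \eqref{half}, we obtain
$$\iint F\,\big(a\,\xi\cdot\na\zeta-\zeta\,a'\,\omega(\xi)\big)\,d\xi\,dx=0$$
for all $\zeta\in C_c^\infty(D)$ and all smooth periodic $a$. The expression in parentheses is $X(\zeta a)$, where $X$ generates the geodesic flow. This flow preserves $d\xi\,dx$, so $F$ is invariant under it, up to null sets.

If $x$ is a Lebesgue point, then $F$ has density $1$ at $(x,\xi)$ when $\xi\wedge\na u(x)>0$, and density $0$ when $\xi\wedge\na u(x)<0$. The flow is a local diffeomorphism and preserves these two properties. This proves \eqref{order} at Lebesgue points, and the inequality passes to the closure.

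\step3 Every fibre $\Gamma_z$ is nonempty. We show that if $\Gamma_z$ contains two vectors $a\ne a'$, then $u-u(z)$ equals $d_z$ or $-d_z$ on $D$.
\pstep3 The set $\Xi=\{\xi:(\xi\wedge a)(\xi\wedge a')<0\}$ is open, nonempty and symmetric. Let $\Omega$ be the set of points of $D\setminus\{z\}$ reached from $z$ by a geodesic in $D$ with initial direction in $\Xi$. Applying \eqref{order} with $a$ and with $a'$ shows that $\Gamma_y\subset\{\pm\na d_z(y)\}$ for $y\in\Omega$.

Suppose that $y,y'\in\Omega$ do not lie on a common geodesic of $D$ with $z$. Along the geodesic $\gamma$ from $y$ to $y'$, the quantity $\dot\gamma\wedge\na d_z$ does not vanish. By \eqref{order}, the signs that occur in $\Gamma_y$ and in $\Gamma_{y'}$ agree. Any two points of $\Omega$ can be compared with a third in this way. So there is one sign $\sigma$ with $\Gamma_y=\{\sigma\na d_z(y)\}$ for all $y\in\Omega$.

Letting $y\to z$ gives $\Xi\subset\Gamma_z$. Thus $\Gamma_z$ contains a pair of opposite vectors, and we may repeat the argument with $a'=-a$. Now $\Omega$ has full measure in $D$, so $\na u=\sigma\na d_z$ a.e.\ in $D$.

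\step4 We conclude.
\pstep4 Let $S$ be the set of points whose fibre has more than one element. Step 3 gives (2). It also shows that a convex disc contains at most one point of $S$, so $S$ is closed and discrete.

Let $D$ be a convex disc that misses $S$. Then $\Gamma$ is the graph of a continuous field, so $u\in C^1(D)$. Let $\gamma$ be the geodesic with $\gamma(0)=x$ and $\dot\gamma(0)=\na u(x)$. Apply \eqref{order} to $x$ and to points approaching $\gamma(t)$ from either side of $\gamma$. This gives $\dot\gamma(t)\wedge\na u(\gamma(t))=0$, and by continuity $\gamma$ is an integral curve of $\na u$. Since $u$ is $1$-Lipschitz on $D$, for small $t>0$ we get
$$u(x)+t-d_{\gamma(t)}\le u\le u(x)-t+d_{\gamma(-t)},$$
with equality at $x$. The number $t$ can be chosen locally uniformly in $x$. So $u$ is locally semiconvex and semiconcave, and hence locally $C^{1,1}$.
\end{proof}

\begin{lemma}\label{L2}
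Let $\Sigma$ be a closed surface or the Euclidean plane, and let $u$ be a zero-energy state with a minimum at $p$. Then $u=u(p)+d_p$. If $\Sigma$ is closed and $q$ is a maximum point of $u$, then $f_{p,q}\equiv0$.

Moreover, on a closed surface $f_{p,q}\equiv0$ if and only if the cut locus of $p$ is $\{q\}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L2}]
We begin with the last statement. If $f_{p,q}\equiv0$, then each $x\ne q$ lies on a minimising geodesic from $p$ that continues past $x$, so $x$ is not a cut point. Conversely, if $q$ is the only cut point, then every minimising geodesic from $p$ extends to a minimising geodesic that ends at $q$.

Since $|\na u|=1$ off $S$, we have $p\in S$, and Theorem \ref{T4}(2) settles the case of the plane. Let $\Sigma$ be closed. Along each geodesic from $p$, the function $u$ grows at unit rate until the geodesic next meets $S$. This must happen because $u$ is bounded. Near the point $z$ that is met, we have $u=u(z)-d_z$.

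Geodesics with nearby initial directions enter this neighbourhood as integral curves of $\na u$, so they also run into $z$. The set of directions leading to a given $z$ is therefore open. As the circle is connected, all directions lead to the same $z$, at the time $u(z)-u(p)$. The geodesics are minimising up to this time because $u$ is $1$-Lipschitz. Hence the cut locus of $p$ is $\{z\}$, the geodesics cover $\Sigma$, $u=u(p)+d_p$, and $z=q$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

In this section and the next, $c$ and $C$ denote positive constants that depend only on $\Lambda$. We put $r_0=(100\Lambda)^{-1}$. Given $p$ and $q$, we write $L=d(p,q)$ and $f=f_{p,q}$.

\begin{lemma}\label{L3}
There is $\tau=\tau(\Lambda)\in(0,r_0/10)$ with the following property. If $M\in\MM(\Lambda)$ and $f\le\tau$ on $M$, then $L\ge99r_0$, and $\exp_p$ is a diffeomorphism from the closed disc of radius $L-r_0$ onto $\{d_p\le L-r_0\}$. This map and its inverse have derivatives up to order three bounded by $C$. In polar coordinates $(r,\theta)$ on this set, the area element is $J\,dr\,d\theta$, and
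\begin{equation}\label{polar}
cr\le J\le Cr,\qquad|\na^2d_p|\le C/r,\qquad|\Delta d_p-1/r|\le C .
\end{equation}
The same holds with $p$ and $q$ exchanged.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L3}]
We have $L+\tau\ge\max d_p\ge100r_0$. Suppose that the statement about $\exp_p$ fails along a sequence with $\tau\to0$ and $C\to\infty$. Pass to a Cheeger--Gromov limit. There $f\equiv0$, so by Lemma \ref{L2} the injectivity radius at $p$ is $L$. The exponential maps converge in $C^3$ on the closed disc of radius $L-r_0/2$, on which the limit map is an embedding. So they are eventually embeddings with uniform bounds, and the radial geodesics are minimising by the Gauss lemma. This is a contradiction. The bounds \eqref{polar} follow by writing the metric in normal coordinates.
\end{proof}

\begin{lemma}\label{L4}
In the setting of Theorem \ref{T3} we have $\beta\ge c\ep$. If $\beta$ is smaller than a constant depending on $\Lambda$, then $f\le\tau$. For each $\eta>0$ there is $A=A(\eta,\Lambda)\ge1$ such that the functions
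$$v_p=u-u(p)-d_p,\qquad v_q=u(q)-u-d_q$$
satisfy
\begin{equation}\label{cone}
|v_p|\le\eta\,d_p\ \text{ on }\{d_p\ge A\beta\},\qquad|v_q|\le\eta\,d_q\ \text{ on }\{d_q\ge A\beta\}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L4}]
The area and the first nonzero eigenvalue of the Laplacian are bounded below on $\MM(\Lambda)$. Hence
$$c\le\int_M\rho^2+\int_M\lambda\le C\int_M(\Delta u)^2+C(\ep\beta)^{1/2}\le C\frac\beta\ep+C\Big(\frac\beta\ep\Big)^{1/2},$$
and so $\beta\ge c\ep$. Along any sequence with $\beta\to0$ we therefore have $\ep\to0$. Cheeger--Gromov compactness, Theorem \ref{T4} and Lemma \ref{L2} then give $f\to0$ uniformly.

Suppose that the first inequality in \eqref{cone} fails, for $A=k$, at points $x_k$ with $t_k=d(p_k,x_k)\ge k\beta_k$. Divide lengths, $u_k$ and $\ep_k$ by $t_k$. The new energy is $\beta_k/t_k\le1/k$, and the new parameter is $\ep_k/t_k\le C/k$. A subsequence of the rescaled surfaces, based at $p_k$, converges to a closed surface or to the plane. By Theorem \ref{T4} the rescaled functions converge locally uniformly to a zero-energy state with a minimum at the base point. By Lemma \ref{L2} this state is the distance from that point, which contradicts the choice of $x_k$. The second inequality is the first one for $-u$.
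\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $\int\rho^2\le C(1+\beta)$, $\int f\le C$ and $\hep\le1$. So it is enough to treat $\beta\le\beta_0$, where $\beta_0(\Lambda)>0$ will be decreased finitely many times. In particular we assume that $f\le\tau$, so Lemma \ref{L3} applies. Write $r=d_p$, $v=v_p$ and $h=\Delta d_p$.

\step1 We show that $\beta\ge c\ep\log(1/\beta)$, and we prove \eqref{a}.
\pstep1 Fix a nonnegative, nonzero function $\zeta_0\in C_c^\infty(1,2)$ and let $\zeta=\zeta_0(r/t)$. If $A\beta\le t\le c$, then \eqref{polar} and \eqref{cone} give
$$\int\zeta\,\Delta u=\int\zeta h+\int v\,\Delta\zeta\ge ct-C\eta t .$$
Fix $\eta$ small. By the Cauchy--Schwarz inequality, $\int_{\{t<r<2t\}}|\na^2u|^2\ge c$. Summing over dyadic $t$ gives the first claim. It implies \eqref{a} if $\beta\le\sqrt\ep$, and \eqref{a} is immediate otherwise.

\smallskip
We now let $\eta\in(0,1)$ be a new parameter, to be chosen in Step 4, and take $A$ from Lemma \ref{L4}. Put
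$$r_1=A\beta,\qquad R=0.6L,\qquad R'=0.7L,$$
and assume that $A\beta_0\le r_0$. Until $\eta$ is chosen, constants do not depend on $\eta$ or $A$. By \eqref{basic}, \eqref{polar} and Step 1,
\begin{equation}\label{strain}
\int_{\{r_1<r<R'\}}\frac\lambda r\le C\big(\ep\beta\log(1/\beta)\big)^{1/2}\le C\beta .
\end{equation}
We use the frame $e_1=\partial_r$, $e_2=J^{-1}\partial_\theta$. For this frame $\omega(e_1)=0$ and $\omega(e_2)=h$, so Lemma \ref{L1} reads
\begin{equation}\label{ent}
\dv\Phi_G=-h\,\Phi_{G'}\cdot e_2+O(e_\ep).
\end{equation}
Up to errors $O(\lambda)$,
\begin{equation}\label{comp}
\Phi_G\cdot e_1=G'\cos\psi+G\sin\psi,\qquad\Phi_{G'}\cdot e_2=G''\sin\psi-G'\cos\psi .
\end{equation}
Define
$$P=P_p=1-\cos\psi=\tfrac12|n-\na d_p|^2,\qquad N_p(t)=\int_{\{r_1<d_p<t\}}\frac{P_p}{d_p}.$$
Define $P_q=\frac12|n+\na d_q|^2$ and $N_q$ in the same way. Note that $P$ is comparable to $\psi^2$ for $|\psi|\le\pi$.

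\step2 We show that
\begin{equation}\label{hardy}
N_p(R)\le C\int_{\{r_1<r<R\}}\frac{P^2}r+Cr_1 .
\end{equation}
\pstep2 Take $G=\frac13\sin^3\psi$. The two expressions in \eqref{comp} become
$$\sin^2\psi\cos^2\psi+\tfrac13\sin^4\psi\qquad\text{and}\qquad\sin^2\psi\cos^2\psi-\sin^4\psi,$$
and each of them is $2P+O(P^2)$. By \eqref{polar}, $h\ge1/r-C_0$ for some $C_0=C_0(\Lambda)$. The weight $w=e^{-C_0r}(R-r)$ therefore satisfies
$$w'-hw\le-e^{-C_0r}R/r\le-c/r\qquad\text{for }0<r<R.$$
From \eqref{ent} we obtain
$$\dv(w\Phi_G)\le-c\,\frac Pr+C\,\frac{P^2+\lambda}r+Ce_\ep .$$
Integrate over $\{r_1<r<R\}$. The outer boundary term vanishes and the inner one is $O(r_1)$. Now \eqref{strain} and $\beta\le r_1$ give \eqref{hardy}.

\step3 We show that for each $\delta\in(0,1)$ there is $C_\delta=C_\delta(\Lambda)$ with
\begin{equation}\label{quartic}
\int_{\{r_1<r<R\}}\frac{P^2}r\le(C\delta+C_\delta\eta)\,N_p(R')+C_\delta r_1 .
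\end{equation}
\pstep3 Choose a smooth $2\pi$-periodic function $k$ with $k(0)=0$, $|k'|\le C/\delta$, and $k'=1$ for $\delta\le|\psi|\le\pi$. Let $H=(1-\cos\psi)k(\psi)$. It vanishes to third order at $\psi=0$, so \eqref{ent} and \eqref{comp} give
$$|\Phi_H|\le C_\delta(P+\lambda),\qquad|\dv\Phi_H|\le C_\delta\Big(\frac{P+\lambda}r+e_\ep\Big).$$
We have $\na v=\rho n-e_1$ and
$$(H'n-Hn^\perp)\cdot(n-e_1)=H'(1-\cos\psi)-H\sin\psi=P^2k'.$$
Since $P\le\delta^2/2$ wherever $k'\ne1$, it follows that
$$\Phi_H\cdot\na v\ge P^2-C\delta P-C_\delta\lambda .$$

Let $\zeta(r)\in[0,1]$ equal $1$ for $r\le R$ and $0$ for $r\ge R'$, with $|\zeta'|\le C$. On $\{r_1<r<R'\}$ we have $|v|\le\eta r$ and $|(\zeta/r)'|\le C/r^2$. Therefore
\begin{align*}
\dv\Big(\frac{\zeta v}r\,\Phi_H\Big)&=\frac\zeta r\,\Phi_H\cdot\na v+v\Big(\frac\zeta r\Big)'\Phi_H\cdot e_1+\frac{\zeta v}r\dv\Phi_H\\
&\ge\zeta\,\frac{P^2}r-(C\delta+C_\delta\eta)\frac Pr-C_\delta\Big(\frac\lambda r+e_\ep\Big).
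\end{align*}
Integrate over this annulus. The only boundary term is at $r=r_1$, and it is at most $C_\delta r_1$ in absolute value. With \eqref{strain} this gives \eqref{quartic}.

\step4 Put $N=N_p+N_q$. We show that $N(R')\le C\beta$, and we prove \eqref{b}.
\pstep4 On the band $\{0.45L\le d_p\le R'\}$ we have $0.3L\le d_q\le R$. So both distance functions have bounded Hessians there. Since $\na^2d_p\na d_p=0$ and $\na^2d_q\na d_q=0$,
$$\na_{\na d_p}\na f=\na^2d_q\,\na d_p=\na^2d_q\,\na f .$$
By Gronwall's inequality, $|\na f|$ changes by at most a factor $C$ along each geodesic from $p$ as it crosses the band. We also have
$$|\na f|^2\le4(P_p+P_q),\qquad P_p\le2P_q+|\na f|^2 .$$
Hence
$$\int_{\{R\le d_p\le R'\}}P_p\le CN_q(R)+C\int_{\{0.45L\le d_p\le0.55L\}}|\na f|^2\le CN(R).$$
By symmetry, $N(R')\le CN(R)$. Steps 2 and 3, applied to $u$ at $p$ and to $-u$ at $q$, now give
$$N(R')\le(C\delta+C_\delta\eta)N(R')+C_\delta r_1 .$$
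Choose $\delta$, and then $\eta$, so that the coefficient of $N(R')$ is at most $\frac12$. This fixes $A$ in terms of $\Lambda$. As $N(R')$ is finite, we obtain $N(R')\le C\beta$.

Finally, $\{d_p\le d_q\}\subset\{d_p\le R\}$ and $|\na u-\na d_p|^2\le2\lambda^2+4P_p$. The disc $\{d_p\le r_1\}$ has area at most $C\beta^2$. These facts, and the same ones at $q$, give \eqref{b}.

\step5 We prove \eqref{c}.
\pstep5 With $\ell=u(q)-u(p)-L$ we have the identity
\begin{equation}\label{id}
f=\ell-v_p-v_q .
\end{equation}
Along the rays from $p$ we have $-P-\lambda\le\partial_rv_p\le\lambda$, and $|v_p|\le r_1$ at $r=r_1$. Put $\phi_p(\theta)=\int_{r_1}^{R'}\lambda\,dr$. For a.e.\ $\theta$ and all $r_1\le t\le R'$,
\begin{equation}\label{ray}
-r_1-\phi_p(\theta)-\int_{r_1}^{R'}P\,dr\le v_p(t,\theta)\le r_1+\phi_p(\theta).
\end{equation}
The same holds at $q$. Let $\mathcal B$ be the set on which both $d_p$ and $d_q$ lie in $[0.3L,R']$. By \eqref{polar}, \eqref{strain}, \eqref{ray} and Step 4, $\int_{\mathcal B}(|v_p|+|v_q|)\le C\beta$. So
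$$\int_{\mathcal B}f\le C\beta+C\max(\ell,0).$$

To bound $\ell$, use the Cauchy--Schwarz inequality and $\beta\ge c\ep$ to get
$$\int\phi_p^2\,d\theta\le C\log(1/\beta)\int_M\lambda^2\le C\hep\beta .$$
Let $x_0$ be the midpoint of a minimising geodesic from $p$ to $q$. The function $f\ge0$ vanishes at $x_0$ and has bounded Hessian on $B_{r_0}(x_0)$. Thus $f\le Ct^2$ on $B_t(x_0)$ for $t\le r_0$. This ball lies in a polar rectangle of sides $Ct$ about $p$, and in another about $q$. Averaging \eqref{id} over it and using the upper bound in \eqref{ray}, we find
$$\ell\le Ct^2+2r_1+Ct^{-1/2}(\hep\beta)^{1/2}.$$
The choice $t=(\hep\beta)^{1/5}$ is allowed if $\beta_0$ is small. It gives $\ell\le C\beta+C(\hep\beta)^{2/5}$.

It remains to pass from $\mathcal B$ to $M$. Since $d_q$ is $1$-Lipschitz, $f$ is nondecreasing along minimising geodesics from $p$. Hence
$$\int_{\{d_p\le0.55L\}}f\le C\int_{\{0.55L\le d_p\le R\}}f\le C\int_{\mathcal B}f .$$
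The same holds for $q$, and the sets $\{d_p\le0.55L\}$ and $\{d_q\le0.55L\}$ cover $M$.
\end{proof}

\section{Proof of Theorem \ref{T1} and Corollary \ref{C1}}\label{S5}

The remaining ingredient is the following upper bound.

\begin{proposition}\label{P1}
For $M\in\MM(\Lambda)$ and $p,q\in M$ there is $U\in W^{2,2}(M)$ with
$$|U-d_p|\le C\hep\qquad\text{and}\qquad I_\ep(U)\le C\int_Mf_{p,q}+C\hep .$$
\end{proposition}

\subsection{Proof of Proposition \ref{P1}}\ \par

\step1 We reduce to the case $f\le\tau$ and $\ep\le r_0$.
\pstep1 The Hessian comparison theorem gives $\na^2d_p\le(C/d_p)g$ in the sense of measures on $M$. The measure $\Delta d_p$ has total integral zero, so $\na^2d_p$ has total variation at most $C$. Mollify $d_p$ at a scale comparable to $\ep$, using a uniform finite atlas and a partition of unity. The resulting function $U$ satisfies
\begin{gather*}
|U-d_p|\le C\ep,\qquad|\na U|+\ep|\na^2U|\le C,\\
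\int_M|\na^2U|+\ep^{-1}\int_M|\na U-\na d_p|\le C .
\end{gather*}
Thus $I_\ep(U)\le C$. This suffices if $\ep>r_0$. It also suffices if $\max f>\tau$, because $f$ is $2$-Lipschitz and so $\int f\ge c$ in that case.

\smallskip
Now Lemma \ref{L3} applies. Put $s=L-6r_0$, $y_\theta=\exp_p(s\theta)$ for $\theta\in S^1$, and $B=B_{5r_0}(q)$. For $x\in B$ we have $d_p(x)>s$ and $r_0\le d(x,y_\theta)\le12r_0$. So $d(x,y_\theta)$ has bounded second derivatives in $(x,\theta)$. The function
$$E(x,\theta)=s+d(x,y_\theta)-d_p(x)$$
is nonnegative, and it vanishes at some $\theta=\theta_x$. Hence $E\le C|\theta-\theta_x|^2$. On $B$ define
$$u(x)=s-\ep\log\Big(\ep^{-1/2}\int_{S^1}e^{-d(x,y_\theta)/\ep}\,d\theta\Big).$$
Since $u-d_p=-\ep\log\big(\ep^{-1/2}\int e^{-E/\ep}\,d\theta\big)$, we have
\begin{equation}\label{close}
d_p-C\hep\le u\le d_p+C\ep .
\end{equation}
Let $\la\cdot\ra$ denote the average in $\theta$ with weight proportional to $e^{-d(x,y_\theta)/\ep}$. Let $\xi=\xi_\theta=\na d_{y_\theta}$. Then
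$$\na u=\la\xi\ra,\qquad\na^2u=\la\na\xi\ra-\ep^{-1}\la(\xi-\na u)\otimes(\xi-\na u)\ra .$$
With $V=1-|\na u|^2=\la|\xi-\na u|^2\ra$, it follows that
\begin{equation}\label{dens}
|\na^2u|\le C+V/\ep,\qquad e_\ep(u)\le C(\ep+V^2/\ep).
\end{equation}

\step2 We show that $\int_{B_{3r_0}(q)}e_\ep(u)\le C\int_Mf+C\hep$.
\pstep2 On $B\setminus\{q\}$ put
$$a_\theta=\xi_\theta+\na d_q,\qquad Q=\la|a|^2\ra=2(1+\na u\cdot\na d_q),\qquad Z=\la|a|^2a\ra .$$
Then $|Z|\le2Q$ and $|\na a_\theta|\le C/d_q$. Differentiating the weight, and writing $\la\la\cdot\ra\ra$ for the average over two independent parameters $\theta,\theta'$, we get
$$\dv Z=\big\la\dv(|a|^2a)\big\ra-\frac1{2\ep}\big\la\big\la(|a|^2a-|a'|^2a')\cdot(a-a')\big\ra\big\ra .$$
We use the elementary inequality $(|a|^2a-|a'|^2a')\cdot(a-a')\ge\frac14|a-a'|^4$. As $\la\la|a-a'|^2\ra\ra=2V$, Jensen's inequality yields
$$\dv Z\le C\,\frac Q{d_q}-\frac{V^2}{2\ep}.$$
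The field $Z$ is bounded, so the point $q$ contributes no boundary term. Testing with a cutoff function gives
$$\int_{B_{3r_0}(q)}\frac{V^2}\ep\le C\int_{B_{4r_0}(q)}\frac Q{d_q}.$$
Along the ray from $q$ to a point $x\in B$, \eqref{close} gives
$$\int_0^{d_q(x)}Q\,dr=2\big(d_q(x)+u(x)-u(q)\big)\le2f(x)+C\hep .$$
Integrate this over $x\in B\setminus B_{4r_0}(q)$ in polar coordinates. The result is $\int_{B_{4r_0}(q)}Q/d_q\le C\int_Mf+C\hep$, and \eqref{dens} finishes the step.

\step3 We show that on $T=\{3r_0\le d_q\le4r_0\}$,
\begin{equation}\label{glue}
|u-d_p|+|\na u-\na d_p|^2+V\le C\ep,\qquad|\na^2u|\le C .
\end{equation}
\pstep3 Where $d_q\ge2r_0$ we have $d_p\le L-r_0$. So $E(\cdot,\theta)$ is a bounded nonnegative function with bounded Hessian on $\{2r_0<d_q<5r_0\}$. By Taylor's formula, on $T$,
$$|\xi_\theta-\na d_p|^2=|\na_xE|^2\le CE .$$
We have $y_\theta=\exp_x(-d(x,y_\theta)\xi_\theta)$, $\xi_{\theta_x}=\na d_p$ and $d(x,y_\theta)-d(x,y_{\theta_x})=E$. With Lemma \ref{L3} this gives
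$$|\theta-\theta_x|\le Cd(y_\theta,y_{\theta_x})\le C\sqrt E .$$
Thus $E$ is comparable to $|\theta-\theta_x|^2$ on $T$. It follows that $\int e^{-E/\ep}d\theta$ is comparable to $\sqrt\ep$ and that $\la E\ra\le C\ep$. Hence $|u-d_p|\le C\ep$ and $\la|\xi-\na d_p|^2\ra\le C\ep$. Together with \eqref{dens}, these imply \eqref{glue}.

\step4 We construct $U$.
\pstep4 Let $\zeta$ be a cutoff function equal to $1$ on $B_{3r_0}(q)$ and supported in $B_{4r_0}(q)$. Put
$$U=\frac{d_p^2+\ep^2}{2\ep}\ \text{ on }B_\ep(p),\qquad U=\zeta u+(1-\zeta)d_p\ \text{ elsewhere}.$$
Then $U\in W^{2,2}(M)$ and $|U-d_p|\le C\hep$. On $T$, \eqref{glue} gives $|\na^2U|\le C$ and
$$|\na U|^2=\zeta|\na u|^2+(1-\zeta)-\zeta(1-\zeta)|\na u-\na d_p|^2+O(\ep)=1+O(\ep).$$
So the energy in $T$ is at most $C\ep$. The same bound holds in $B_\ep(p)$. Outside $B_\ep(p)\cup B_{4r_0}(q)$ we have $U=d_p$, and the energy is at most $C\hep$ by \eqref{polar}. Step 2 covers the rest. \qed

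\subsection{Proof of Theorem \ref{T1}}
Write $m=m_\ep(M)$ and $\EE=\EE(M)$. Theorem \ref{T3} and Proposition \ref{P1} give
$$c\hep\le m\le C(\EE+\hep),\qquad\EE\le Cm+C(\hep m)^{2/5}.$$
If $\EE\le\hep$, the first pair of inequalities is the claim. Suppose that $\hep\le\EE^{3/2}$. As $\EE\le C$, we have $\hep\le C\EE$, and so $m\le C\EE$. For the reverse bound, either $\EE\le Cm$, or $\EE^{5/2}\le C\hep m\le C\EE^{3/2}m$. In both cases $\EE\le Cm$. \qed

\subsection{Proof of Corollary \ref{C1}}
By Lemma \ref{L2}, condition (3) is equivalent to $\EE(M)=0$. Theorem \ref{T1} then shows that (1), (2) and (3) are equivalent. Under (3), $M$ is the one-point compactification of an open disc, so it is a sphere. By Lemma \ref{L2}, every zero-energy state has the stated form. By Proposition \ref{P1}, every function of that form is a zero-energy state. \qed

\section{Proof of Theorem \ref{T2}}\label{S6}

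Constants in this section are absolute. We lift functions on $M$ to the hyperbolic plane $\mathbb H^2$, and we let $\mathcal F$ be a fundamental domain, so that $|\mathcal F|=2\pi|\chi(M)|$. For an invariant measure $\mu$ on $\mathbb H^2$, unfolding gives
\begin{equation}\label{unfold}
\int_{\mathcal F}\mu(B_t(y))\,dy=|B_t|\,\mu(M).
\end{equation}
Let $\zeta_y(x)\ge0$ be a fixed smooth function of $d(x,y)$, compactly supported in $B_1(y)$ and of integral $1$. Put
$$\Theta(y)=\int_{\mathbb H^2}\na^2\zeta_y(\na u,\na u).$$

\step1 We show that $\Theta(y)\ge1$ if $u$ is a zero-energy state on $B_2(y)$.
\pstep1 The ball is convex, so by Theorem \ref{T4} either $u$ is locally $C^{1,1}$ on it or $u=u(z)\pm d_z$. In the first case we use Bochner's formula in the integrated form
$$\int\na^2\zeta_y(\na u,\na u)+(K\zeta_y-\Delta\zeta_y)|\na u|^2=2\int\zeta_y\det\na^2u,$$
which extends to $W^{2,2}_{loc}$ by approximation. Since $|\na u|=1$, the determinant vanishes a.e., and so $\Theta(y)=1$. In the second case, two integrations by parts in polar coordinates about $z$ give
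$$\Theta(y)=\iint(\partial_r^2\zeta_y)\sinh r\,dr\,d\theta=1+2\pi\zeta_y(z)\ge1 .$$

\step2 We prove the lower bound.
\pstep2 Let $\beta(y)$ be the energy of $u$ in $B_2(y)$. By Step 1 and the strong convergence in Theorem \ref{T4}, there are $\ep_0,\beta_1>0$ such that $\Theta(y)\ge\frac12$ whenever $\ep\le\ep_0$ and $\beta(y)\le\beta_1$. In all cases $|\Theta(y)|\le C(1+\beta(y))$. So for $\ep\le\ep_0$ and every $u\in W^{2,2}(M)$,
$$\Theta(y)\ge\tfrac12-C\beta(y).$$
The function $x\mapsto\int_{\mathbb H^2}\zeta_y(x)\,dy$ is constant, so unfolding gives $\int_{\mathcal F}\Theta=0$. By \eqref{unfold}, $|\mathcal F|\le CI_\ep(u)$.

\step3 We prove the upper bound.
\pstep3 Fix $p\in M$. In the sense of measures, $\na^2d_p\le\coth(d_p)\,g$, and $\Delta d_p$ has total integral zero. Hence
$$|\na^2d_p|(M)\le C\int_M\coth d_p\le C|\mathcal F|.$$
Convolve the lift of $d_p$ with a smooth radial kernel at scale $\ep$. The result $U$ descends to $M$. The mollification estimates used in Step 1 of Proposition \ref{P1} give
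$$\int_{B_1(y)}e_\ep(U)\le C+C|\na^2d_p|(B_2(y)).$$
Integrating over $\mathcal F$ and using \eqref{unfold}, we obtain $I_\ep(U)\le C|\mathcal F|$. \qed

\end{document}
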